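\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bD}{{\bf D}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\boX}{\overline{\bf X}}
\newcommand{\boY}{\overline{\bf Y}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bF}{{\bf F}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bom}{\boldsymbol{\varpi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{THM}{Theorem}
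\title{Canonical structure and spin of the Born--Infeld dyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A duality invariant symplectic structure is constructed for any number of point dyons coupled to the Born--Infeld field, self--interaction included. The electric and magnetic fluxes leaving a dyon may have different angular distributions. Such a dyon has infinitely many constants of motion and may carry spin. The periods of the symplectic form give the Zwanziger--Schwinger condition together with the quantisation of spin in units of $\hbar/2$.
\end{abstract}

\section{Introduction}

Chru\'sci\'nski and R\"omer \cite{CR} proposed a Hamiltonian description of $N$ point dyons in Born--Infeld electrodynamics \cite{BI} (see \cite{IBB} for a review), extending the one--particle theory of \cite{charge}. Near a dyon of complex charge $Q=e+ig$ they take $\bD+i\bB\approx Q{\cal A}\,\bn/4\pi r^2$, where $\cal A$ is a real (and tacitly positive) function of the direction $\bn$. They arrive at the rest frame law
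\begin{equation}\label{old}
ma_k=\tfrac13\, b|Q|{\cal A}_k\ ,
\end{equation}
where ${\cal A}_k$ is the dipole part of $\cal A$ and $b$ is Born's constant. Their derivation is formal, and their Poisson bracket does not respect the Gauss law (see the last section).

Later Kiessling \cite{Kiessling} defined the force on a point charge by momentum balance for a class of field theories. In the Born--Infeld case the regularity needed for this definition was left as an expectation. Duality symmetric actions for dyons, based on Dirac strings, are also known \cite{strings}. They lead to the Lorentz force, which is undefined at a source of the field.

In this Letter we construct a canonical structure in which every integral converges absolutely, and we do so for a larger class of particles. The coefficient $Q{\cal A}/4\pi$ is replaced by an arbitrary nowhere vanishing {\it complex} function $\sigma(\bn)$, called the profile. We show that the field equations can only move the profile by diffeomorphisms of the sphere, and that every analytic motion of this kind occurs in some solution. Fixing the profiles up to diffeomorphisms gives a phase space with an explicit symplectic form. Its Hamilton equations are the field equations together with a force law which contains (\ref{old}).

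We then compute the periods of this form for the dyons of \cite{CR} and for a family of axially symmetric dyons. The latter have an intrinsic spin, proportional to the area bounded by a curve in the plane of electric and magnetic flux.

Spin of field origin has been sought in Born--Infeld theory before, using rings and pairs of dyons \cite{rings}. The closest proposal is that of \cite{Vellozo}, where a static charge is surrounded by magnetic charge of opposite signs in two hemispheres. Here spin is an exact invariant of a moving, interacting point singularity. From \cite{IBB,Brenier} we borrow the hydrodynamic form of the field equations, and from \cite{Souriau} the relation between spin, symplectic area and quantisation.

\section{Equations of motion}

We work in Heaviside--Lorentz units with $c=b=1$ and put
\[
\bX=\bD+i\bB,\quad \bY={\bf E}+i{\bf H},\quad \bP=\bD\times\bB,\quad
h=\sqrt{1+|\bX|^2+\bP^2},\quad \bV=\bP/h .
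\]
Away from the particles the Born--Infeld equations are
\begin{equation}\label{field}
i\dot\bX=\nabla\times\bY,\qquad \nabla\cdot\bX=0,\qquad \bY=\bX/h+i\bV\times\bX .
\end{equation}
They are Lorentz covariant and invariant under duality rotations, which multiply $\bX$ and $\bY$ by a constant phase. The energy density is $h-1$, and
\[
\delta h=\Re(\boY\cdot\delta\bX),\qquad \delta\bP=\Im(\boX\times\delta\bX).
\]
Solutions obey $\dot\bP+\nabla\cdot T=0$ with the stress tensor \cite{IBB,Brenier}
\begin{align}\label{stress}
T&=\left[\Re(\boY\cdot\bX)-h+1\right]I-\Re(\boY\otimes\bX)\nonumber\\
&=I+h^{-1}\left[\bP\otimes\bP-\Re(\boX\otimes\bX)-I\right].
\end{align}

Fix masses $m_j>0$ and complex charges $Q_j$, $j=1,\dots,N$. Near the position $\bq_j$ write $\bx=\bq_j+r\bn$. A quantity is called {\it regular} if it is a smooth function of $(r,\bn)\in[0,\epsilon)\times S^2$. Its value at $r=0$ may thus depend on $\bn$.

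A {\it state} consists of distinct positions $\bq_j$, momenta $\bp_j$, and a field $\bX$ which is smooth and divergence free off the $\bq_j$, such that:
\begin{itemize}
\item[(a)] near $\bq_j$
\begin{equation}\label{asym}
\bX=\frac{\sigma\,\bn}{r^2}+\frac{\btau}{r},\qquad \btau\cdot\bn=0,
\end{equation}
with $\sigma,\btau$ regular; the {\it profile} $\sigma_j:=\sigma|_{r=0}$ has no zeros, and $\oint\sigma_j\,d\omega=Q_j$, where $d\omega$ is the solid angle;
\item[(b)] the field energy is finite;
\item[(c)] the difference between $\bX$ and the Coulomb field $(\sum Q_j)\,\bx/4\pi|\bx|^3$ is $O(|\bx|^{-3})$ at infinity, and so is each of its derivatives.
\end{itemize}
In a {\it smooth family} of states all these data, including $\sigma$ and $\btau$ at fixed $(r,\bn)$, depend smoothly on finitely many parameters. Condition (c) is then required locally uniformly, for parameter derivatives too.

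By (\ref{asym}), $r^3\bP$ is regular and equals $\bn\times\Im(\bar\sigma\btau)$ at $r=0$. Hence (b) is equivalent to
\begin{equation}\label{finite}
\btau|_{r=0}=\sigma_j\bet\quad\mbox{with a real field }\bet .
\end{equation}
Then $r^2\bP$ and $r^2h$ are regular and $r^2h>0$. So $\bV$ and $\bX/h$ are regular.

We also need a class of complex vector potentials. A field $\bal$, smooth off the dyons, is {\it admissible} if $\bal=O(|\bx|^{-3/2})$ and $\nabla\times\bal=O(|\bx|^{-3})$ at infinity, and if near each $\bq_j$
\begin{equation}\label{adm}
\bal=\alpha_r\bn+\frac{\ba}{r},\qquad \ba\cdot\bn=0,\qquad \ba|_{r=0}=\sigma_j\,\bxi\times\bn .
\end{equation}
Here $\alpha_r,\ba$ are regular and $\bxi$ is a {\it real} vector field on $S^2$. The curl of $\bal$ has the form (\ref{asym}) with leading coefficient $-\nabla_S\cdot(\sigma_j\bxi)$, where $\nabla_S$ acts on the unit sphere.

The basic example is $\bw\times\bX$, where $\bw$ is real and regular and $\bw\times\bn=0$ at $r=0$. Indeed, write $\bw=w_r\bn+r\bze$ with $\bze$ tangent and regular. Then (\ref{finite}) gives (\ref{adm}) with $\bxi=\bze-w_r\bet$.

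Consider now a smooth curve of states satisfying (\ref{field}), and let $\bv=\dot\bq_j$. At fixed $(r,\bn)$ we have
\begin{equation}\label{comoving}
\partial_t\bX=\nabla\times\bW,\qquad \bW=-i\bY-\bv\times\bX=(\bV-\bv)\times\bX-i\bX/h .
\end{equation}
The tangential part of $\nabla\times\bW$ is $-\sigma r^{-3}\,\bn\times((\bV-\bv)\times\bn)+O(r^{-2})$, while that of $\partial_t\bX$ is $O(r^{-1})$. Therefore $(\bV-\bv)\times\bn=0$ at $r=0$. By the example above $\bW$ has the form (\ref{adm}), so that
\begin{equation}\label{transport}
\dot\sigma_j+\nabla_S\cdot(\sigma_j\bxi_j)=0\quad\mbox{with a real field }\bxi_j(t,\bn).
\end{equation}

Next, $\bV\cdot\bX=0$ gives $\bV\cdot\bn=0$ at $r=0$. Using also $h^2(1-\bV^2)=1+|\bX|^2$ we find, at $r=0$,
\[
\bV=\bv_\perp:=\bv-(\bv\cdot\bn)\bn,\qquad r^2h=|\sigma_j|/\lambda,\qquad
\lambda:=\sqrt{1-\bv_\perp^2}>0 .
\]
In particular $|\bv|<1$. By (\ref{stress}), $r^2T\bn\to-|\sigma_j|\lambda\bn$ and $r^2\bP\to|\sigma_j|\bv_\perp/\lambda$. Momentum therefore flows into a shrinking sphere around the dyon at the rate
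\begin{align}\label{force}
\bF_j&:=-\lim_{r\to0}\oint\left[T\bn-(\bv\cdot\bn)\bP\right]r^2d\omega\nonumber\\
&=\oint|\sigma_j|\,\frac{(1-\bv^2)\,\bn+(\bv\cdot\bn)\,\bv}{\sqrt{1-\bv^2+(\bv\cdot\bn)^2}}\;d\omega .
\end{align}
The vector multiplying $|\sigma_j|$ is $\lambda\bn+(\bv\cdot\bn)\bv_\perp/\lambda$. Its length is at most 1, because $(\bv\cdot\bn)^2\le\lambda^2$. We have obtained

\begin{THM}
Along any smooth curve of states satisfying (\ref{field}), each form $\sigma_j\,d\omega$ is carried by a flow of diffeomorphisms of $S^2$. In particular
\begin{equation}\label{const}
\oint|\sigma_j|\,f(\sigma_j/|\sigma_j|)\,d\omega
\end{equation}
is conserved for every continuous function $f$ on the circle. The momentum flux into the dyon is given by (\ref{force}), and $|\bF_j|$ is bounded by the conserved quantity $\oint|\sigma_j|\,d\omega$.
\end{THM}

As in \cite{charge,Kiessling}, the particles move according to momentum balance:
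\begin{equation}\label{eom}
\dot\bq_j=\frac{\bp_j}{\sqrt{m_j^2+\bp_j^2}},\qquad \dot\bp_j=\bF_j .
\end{equation}
For $\bv=0$ and $\sigma_j=Q_j{\cal A}/4\pi$ with ${\cal A}>0$ this is (\ref{old}). By a {\it solution} we mean a smooth curve of states satisfying (\ref{field}) and (\ref{eom}). The Appendix shows that solutions exist with arbitrary analytic profiles:

\begin{THM}
Prescribe distinct $\bq_j(0)$, any $\bp_j(0)$, real--analytic profiles $\sigma_j(0)$, and real vector fields $\bxi_j$ on $S^2$, analytic in $(t,\bn)$. On some interval around $t=0$ there is a solution with these initial values whose profiles obey (\ref{transport}) with the given $\bxi_j$.
\end{THM}

\section{Canonical formulation}

Fix reference profiles $\sigma_j^0$. Their {\it sector} is the set of states with
\[
\sigma_j\,d\omega=G_{j*}(\sigma^0_j\,d\omega)
\]
for some orientation preserving diffeomorphisms $G_j$ of $S^2$. In a smooth family within a sector we require that the $G_j$ can be chosen smoothly, locally in the parameters. By Theorem 1 every solution is such a family.

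We call a dyon {\it plain} if its profile has constant phase. By Moser's theorem \cite{Moser}, positive densities on $S^2$ with equal integrals are related by diffeomorphisms depending smoothly on them. Thus the plain dyons of given charges, which are those of \cite{CR}, form one sector.

Tangent vectors are the derivatives $(\delta\bq_j,\delta\bp_j,\delta\bX)$ of smooth families in the sector. A two--form is closed if it is closed on the parameter space of every such family.

The variation $\delta\bX$ is of order $r^{-3}$ when a dyon is displaced. To remove this singularity choose a real, smooth, compactly supported field $\bu$ with $\bu(\bq_j)=\delta\bq_j$, and write
\begin{equation}\label{split}
\delta\bX=\nabla\times(\bu\times\bX+\bal),\qquad \bal\mbox{ admissible}.
\end{equation}

Such an $\bal$ exists. Take first $\bu$ constant near each dyon. There $\delta\bX-\nabla\times(\bu\times\bX)$ is the variation at fixed $(r,\bn)$, and within a sector $\delta\sigma_j=-\nabla_S\cdot(\sigma_j\bxi)$ with $\bxi$ real. This variation is the curl of
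\[
\frac1r\left(\sigma_j\bxi+\int_0^r\delta\btau\,dr\right)\times\bn ,
\]
since the difference is radial, divergence free and has no $r^{-2}$ term. Cut these potentials off and subtract their curls. The remainder is smooth on $\mathbb R^3$, divergence free and $O(|\bx|^{-3})$, so its Biot--Savart potential is smooth and $O(|\bx|^{-2}\log|\bx|)$. The construction is smooth in parameters. Any other choice of $\bu$ is covered by
\begin{equation}\label{change}
\bu\to\bu+\bw,\qquad\bal\to\bal-\bw\times\bX,\qquad\bw(\bq_j)=0 .
\end{equation}

Put
\begin{align}\label{dP}
\delta'\bP&:=\Im\left(\boX\times(\nabla\times\bal)\right)=\delta\bP+L_\bu\bP,\\
(L_\bu\bP)_k&:=\partial_l(u_lP_k)+P_l\,\partial_ku_l .\nonumber
\end{align}
We claim that $\delta'\bP=O(r^{-2})$. For $\bu$ constant near the dyons it is the variation of $\bP$ at fixed $(r,\bn)$, and $r^2\bP$ is regular. The change (\ref{change}) adds $L_\bw\bP=O(r^{-2})$. With $[\bu,\bw]=(\bu\cdot\nabla)\bw-(\bw\cdot\nabla)\bu$ we note the identity
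\begin{equation}\label{parts}
\bw\cdot L_\bu\bP+\bP\cdot[\bu,\bw]=\nabla\cdot\left(\bu\,(\bP\cdot\bw)\right).
\end{equation}

Let $\langle\bal_1,\bal_2\rangle:=\Im\int\bar\bal_1\cdot\nabla\times\bal_2\,d^3x$, which for the source--free field is the usual symplectic form. We define
\begin{align}\label{Omega}
\Omega(\delta_1,\delta_2):={}&\sum_j(\delta_1\bq_j\cdot\delta_2\bp_j-\delta_2\bq_j\cdot\delta_1\bp_j)
+\langle\bal_1,\bal_2\rangle\nonumber\\
&+\int\left(\bu_1\cdot\delta_2'\bP-\bu_2\cdot\delta_1'\bP-\bP\cdot[\bu_1,\bu_2]\right)d^3x .
\end{align}
All integrands are $O(r^{-2})$ at the dyons and integrable at infinity. The Hamiltonian is the total energy, as in \cite{CR}:
\begin{equation}\label{H}
H=\sum_j\sqrt{m_j^2+\bp_j^2}+\int(h-1)\,d^3x .
\end{equation}

{\it Independence of choices.} Integration by parts gives
\begin{equation}\label{Green}
\langle\bal_1,\bal_2\rangle+\langle\bal_2,\bal_1\rangle
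=\sum_j\oint\Im\left[\bn\cdot(\bar\ba_1\times\ba_2)\right]_{r=0}d\omega .
\end{equation}
This formula does not use the last condition in (\ref{adm}). With that condition the square bracket equals $|\sigma_j|^2\,\bn\cdot(\bxi_1\times\bxi_2)$, which is real. So $\langle\ ,\ \rangle$ is antisymmetric on admissible potentials. It depends on its second argument only through the curl, and hence the same holds for the first.

If (\ref{change}) is applied to $\delta_1$, then $\Omega$ changes by
\[
\int\left(-\bw\cdot\delta_2'\bP+\bw\cdot\delta_2'\bP-\bu_2\cdot L_\bw\bP-\bP\cdot[\bw,\bu_2]\right)d^3x .
\]
This vanishes by (\ref{parts}), since $\bw=O(r)$. Thus $\Omega$ is a well defined two--form.

{\it Closedness.} Take a three--parameter family and let $\partial_a$ denote the parameter derivatives. Locally choose compactly supported diffeomorphisms $\Phi$ of $\mathbb R^3$ which carry $N$ fixed points to the $\bq_j$ and are translations near those points. Use $\bu_a=(\partial_a\Phi)\circ\Phi^{-1}$, so that
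\[
\partial_a\bu_b-\partial_b\bu_a+[\bu_a,\bu_b]=0 .
\]
Differentiating in the moving coordinates and using (\ref{parts}), we get
\[
\partial_a\int\bP\cdot\bu_b\,d^3x=\int\left(\bu_b\cdot\delta_a'\bP+\bP\cdot\partial_a\bu_b+\bP\cdot[\bu_a,\bu_b]\right)d^3x .
\]
Hence
\[
\Omega_{ab}=\langle\bal_a,\bal_b\rangle-(\partial_a\Theta_b-\partial_b\Theta_a),\qquad
\Theta_a=\sum_j\bp_j\cdot\partial_a\bq_j+\int\bP\cdot\bu_a\,d^3x ,
\]
and only the first term needs attention.

Pull back $\bX$ as a two--form and $\bal_a$ as one--forms by $\Phi$. This leaves $\langle\bal_a,\bal_b\rangle$ unchanged. Now the dyons are fixed and $\nabla\times\bal_a=\partial_a\bX$, so $\langle\bal_c,\partial_a\bal_b\rangle$ is symmetric in $a,b$. By (\ref{Green}),
\begin{align*}
\epsilon^{abc}\partial_a\langle\bal_b,\bal_c\rangle
&=\epsilon^{abc}\sum_j\oint\Im\left[\bn\cdot(\partial_a\bar\ba_b\times\ba_c)\right]_{r=0}d\omega\\
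&=\sum_j\oint\epsilon^{abc}\Im(\sigma_j\partial_a\bar\sigma_j)\;\bn\cdot(\bxi_b\times\bxi_c)\,d\omega .
\end{align*}
Since $\partial_a\sigma_j=-\nabla_S\cdot(\sigma_j\bxi_a)$, we have $\Im(\sigma_j\partial_a\bar\sigma_j)=-\bxi_a\cdot\Im(\sigma_j\nabla_S\bar\sigma_j)$. The integrand is thus an alternating trilinear function of three vectors in a plane. It vanishes, and $d\Omega=0$.

{\it Nondegeneracy.} Three kinds of variation are always tangent to a sector:
\begin{itemize}
\item[(i)] changes of the $\bp_j$ alone;
\item[(ii)] those with $\bu=0$ and $\bal$ compactly supported away from the dyons;
\item[(iii)] transport by the flow of a field $\bu$ constant near each dyon, with $\bal=0$.
\end{itemize}
Suppose that $\Omega(\delta_1,\cdot)=0$. Testing with (i) gives $\delta_1\bq_j=0$, so we may take $\bu_1=0$. Then (ii) gives $\delta_1\bX=0$, so we may take $\bal_1=0$. Finally (iii) gives $\delta_1\bp_j=0$.

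{\it Hamilton equations.} Choose all fields $\bu$ constant near the dyons. The variation of the field energy is the integral of $\delta h+\nabla\cdot((h-1)\bu)$. By (\ref{split}) and the first line of (\ref{stress}) this density equals
\[
\Re(\boY\cdot\nabla\times\bal)-T_{kl}\,\partial_lu_k .
\]
Let the velocity $\delta_0$ of a curve in the sector be represented by $(\bu_0,\bal_0)$. Using (\ref{dP}) and (\ref{parts}) we obtain
\begin{align}\label{Ham}
\Omega(\delta_0,\delta)-\delta H={}&\sum_j\left[\Big(\dot\bq_j-\frac{\bp_j}{\sqrt{m_j^2+\bp_j^2}}\Big)\cdot\delta\bp_j-\dot\bp_j\cdot\delta\bq_j\right]\nonumber\\
&+\Im\int\overline{(\bal_0+\bu_0\times\bX+i\bY)}\cdot\nabla\times\bal\;d^3x\nonumber\\
&+\int\left[T_{kl}\,\partial_lu_k-\bu\cdot\dot\bP-\nabla\cdot\left(\bu_0(\bP\cdot\bu)\right)\right]d^3x .
\end{align}
In the second line the imaginary part is taken before integrating. The expression vanishes for all variations (ii) if and only if $\dot\bX+i\nabla\times\bY=0$.

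Assume this equation. By the argument following (\ref{comoving}), the potential $-i\bY-\bu_0\times\bX$ is admissible. We may take it as $\bal_0$, and the second line of (\ref{Ham}) then vanishes for {\it every} tangent vector. Since $\dot\bP=-\nabla\cdot T$, the integrand in the third line is the divergence of $T\bu-\bu_0(\bP\cdot\bu)$. By (\ref{force}) its integral is $\sum_j\bF_j\cdot\delta\bq_j$. What remains of (\ref{Ham}) vanishes for all $\delta$ precisely when (\ref{eom}) holds.

Both (\ref{Omega}) and (\ref{H}) are unchanged if $\bX$ and the potentials are multiplied by a common phase. This completes the proof of the main result.

\begin{THM}
For any $N$ and any profiles, (\ref{Omega}) is a closed, weakly nondegenerate two--form on the corresponding sector. A smooth curve in the sector satisfies the Hamilton equations $\Omega(\delta_0,\cdot)=dH$ if and only if it satisfies (\ref{field}) and (\ref{eom}). Duality rotations map sectors to sectors and preserve $\Omega$ and $H$.
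\end{THM}

An action principle follows. Join a history to a reference history with the same end points by a strip $\Delta$, oriented so that $\partial\Delta$ is their difference, and put
\begin{equation}\label{action}
S=-\int_\Delta\Omega-\int H\,dt .
\end{equation}
As $\Omega$ is closed, $\delta S=\int[\Omega(\delta_0,\delta)-\delta H]\,dt$, so the stationary histories are the solutions. A change of $\Delta$ changes $S$ by a period of $\Omega$.

\section{Spin and quantisation}

We call a dyon {\it axial} if $\sigma_j^0$ depends only on $\mu=n_3$ and its phase increases strictly with $\mu$. The actual profile $\sigma_j$ need not be symmetric. Its phase, lifted to a real function on $S^2$, has a unique maximum point $\bnu_j$, which we call the axis. Define the flux curve $\psi_j$ and the {\it spin} $s_j$ by
\begin{equation}\label{spin}
\psi_j(\mu)=2\pi\int_{-1}^\mu\sigma_j^0\,d\mu,\qquad
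s_j=\frac1{4\pi}\int_{\mu=-1}^{\mu=1}\Im(\bar\psi_j\,d\psi_j).
\end{equation}
The curve runs from $0$ to $Q_j$, and $2\pi s_j$ is the oriented area between it and its chord. For a plain dyon we take $\sigma_j^0=Q_j/4\pi$, so $s_j=0$.

Assume that every dyon is plain or axial. We compute $\int_\Sigma\Omega$ for a smooth family parameterized by a closed oriented surface $\Sigma$. By Theorem 3 the family may be deformed within the sector.

{\it Reduction of the profiles.} Plain profiles deform linearly to constants. For an axial dyon, consider a diffeomorphism preserving $\sigma_j^0d\omega$. It preserves the phase, hence each circle of constant $\mu$, and also the measure $|\sigma_j^0|d\omega$. So it rotates each circle by an angle $f(\mu)$. This angle is a smooth function on $S^2$, also at the poles and in parameters, because a smooth even function is a smooth function of the square of its argument \cite{Whitney}.

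Local choices of $G_j$ on $\Sigma$ differ by such rotations. The functions $f-f(1)$ form a real additive cocycle, which a partition of unity removes. The local choices then differ by rigid rotations about the third axis.

Let $R\in SO(3)$ send the north pole to $\bnu_j$ and act on the tangent plane as the orthogonal factor in the polar decomposition of $dG_j$. Then $G_jR^{-1}$ is globally defined on $\Sigma$ and maps $\sigma_j^0(\bn\cdot\bnu_j)\,d\omega$ to $\sigma_j\,d\omega$.

The orientation preserving diffeomorphisms of $S^2$ deformation retract smoothly onto $SO(3)$ \cite{Smale}. On a finite cover of $\Sigma$ a map to $SO(3)$ lifts to $S^3$ and is null--homotopic. Passing to a finite cover multiplies both sides of (\ref{periods}) below by the same number. We may therefore assume that $\sigma_j=\sigma_j^0(\bn\cdot\bnu_j)$.

{\it Reduction of the field.} States with given $\bq_j$ and $\sigma_j$ form a convex set, since (\ref{finite}) is linear in $\btau$. One such state has $\bp_j=0$ and
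\begin{equation}\label{standard}
\bX=\sum_j\left[\frac{Q_j\bn_j}{4\pi r_j^2}+\nabla\times\Big(\frac{\chi(r_j)}{r_j}\,\bn_j\times\nabla_Sf_j\Big)\right].
\end{equation}
Here $\bx=\bq_j+r_j\bn_j$, the cutoff $\chi$ equals 1 near zero, and $f_j$ is the solution of $\Delta_Sf_j=\sigma_j-Q_j/4\pi$ with mean zero.

The period is thus that of a closed form on the finite--dimensional manifold of distinct positions $\bq_j$ and axes $\bnu_j$. A class in the second homology of this manifold is determined by the degrees of the maps $\bnu_j$ and
\[
\bn_{jk}=\frac{\bq_k-\bq_j}{|\bq_k-\bq_j|},\qquad j<k
\]
(see \cite{Fadell}). It suffices to compute the period on a basis.

{\it The basic spheres.} Take a ball centred at the origin. Put in it, on the third axis, either one axial dyon $j$ or a pair $j<k$ with $k$ above $j$, with the reference profiles. The other dyons stay outside.

Choose $\bX$ axially symmetric in the ball and equal to $Q'\bx/4\pi|\bx|^3$ in a shell around its boundary, where $Q'$ is the enclosed charge. To get such a field, use (\ref{standard}) for the enclosed dyons inside and for all dyons outside. On a wider shell each differs from the Coulomb field by a curl, whose potential can be cut off. The inner potential can be made symmetric by averaging.

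Rotating the contents of the ball gives a family parameterized by the symmetry axis $\bnu\in S^2$. The maps $\bnu_j,\bnu_k,\bn_{jk}$ belonging to the enclosed dyons have degree 1, and all others have degree 0. These spheres therefore form a basis.

For an infinitesimal rotation take $\bu=\chi_1(|\bx|)\,\bom\times\bx$, where $\chi_1$ falls from 1 to 0 within the shell. Then (\ref{split}) holds with
\[
\bal=-\frac{Q'}{4\pi}\,\chi_1'\,\frac{(\bom\cdot\bx)\,\bx}{|\bx|^2}.
\]
In the shell $\bX$ and $\bal$ are real multiples of $Q'$, so the shell contributes nothing to (\ref{Omega}). Inside it $\bal=0$ and $[\bu_1,\bu_2]=-(\bom_1\times\bom_2)\times\bx$. Hence
\[
\Omega(\delta_1,\delta_2)=J\,\bnu\cdot(\bom_1\times\bom_2),\qquad
J\bnu:=\int_{\rm ball}\bx\times\bP\,d^3x .
\]
This is $J$ times the area form of $S^2$, and the period is $4\pi J$.

To find $J$ use cylindrical coordinates $(\rho,\varphi,z)$. The meridional part of $\bX$ is $\nabla\varphi\times\nabla\psi/2\pi$ for a complex function $\psi(z,\rho)$. Then
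\[
2\pi\rho^2P_\varphi\,dz\wedge d\rho=\frac1{2\pi}\,d\Re\psi\wedge d\Im\psi,
\qquad\mbox{so}\qquad
4\pi J=\oint\Im(\bar\psi\,d\psi).
\]
The contour runs up the axis, passes each dyon on a shrinking semicircle, and returns along the boundary of the ball.

Normalize $\psi=0$ at the start. On the axis $\psi$ is locally constant, and on the semicircle at $\bq_j$ we have $d\psi=d\psi_j$ in the limit. On the outer arc $\psi$ returns to $0$ along a straight segment, which contributes nothing. For one dyon this gives $J=s_j$. For a pair the second flux curve is translated by $Q_j$, and
\[
4\pi J=4\pi s_j+4\pi s_k+\Im(\bar Q_jQ_k).
\]
We conclude:

\begin{THM}
If every dyon is plain or axial, then for every closed oriented surface $\Sigma$ in the sector
\begin{equation}\label{periods}
\int_\Sigma\Omega=\sum_{j<k}\Im(\bar Q_jQ_k)\,\deg\bn_{jk}+4\pi\sum_{j\ {\rm axial}}s_j\,\deg\bnu_j .
\end{equation}
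All periods lie in $2\pi\hbar\,\mathbb Z$ if and only if
\begin{equation}\label{quant}
\Im(\bar Q_jQ_k)\in2\pi\hbar\,\mathbb Z\qquad\mbox{and}\qquad s_j\in\tfrac12\hbar\,\mathbb Z
\end{equation}
for all $j,k$.
\end{THM}

The condition on the periods is the usual prequantisation condition \cite{Souriau}. It makes $e^{iS/\hbar}$ independent of the strip in (\ref{action}). The first half of (\ref{quant}) is the rule of Zwanziger and Schwinger \cite{ZS}, obtained here with the nonlinear self--fields included.

\section{Concluding remarks}

We close with some comments.

1. Every state satisfies the Gauss law $\int\bX\cdot\nabla f\,d^3x=-\sum_jQ_jf(\bq_j)$ for test functions $f$. In the bracket of \cite{CR}, $\bp_j$ commutes with the left side but not with the right side, so that bracket does not restrict to the space of states. The generators of displacements are instead
\[
K(\bu)=\sum_j\bp_j\cdot\bu(\bq_j)+\int\bP\cdot\bu\,d^3x .
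\]
Indeed, (\ref{parts}) and (\ref{Omega}) show that the Hamiltonian vector of $K(\bu)$ has $\delta\bq_j=\bu(\bq_j)$, $\delta\bp_j=-\partial(\bp_j\cdot\bu(\bq_j))/\partial\bq_j$ and $\bal=0$. It moves the dyons together with their field lines.

2. By (\ref{periods}), $\Omega$ is not exact if some $\Im(\bar Q_jQ_k)$ or some $s_j$ is nonzero. The multivaluedness of (\ref{action}) is then unavoidable, even for two plain dyons.

3. For $N=1$ the computation of $J$ applies to balls of radius tending to infinity, by (c). Thus every axially symmetric state with profile $\sigma^0$ has field angular momentum exactly $s$ about its axis, whatever radiation it contains.

4. For $\kappa>0$, formula (\ref{spin}) gives
\[
\sigma^0=\frac{Q}{4\pi}(1+i\kappa\mu):\quad s=\frac{\kappa|Q|^2}{12\pi};\qquad\qquad
\sigma^0=\kappa\,e^{i\pi\mu}:\quad Q=0,\quad s=2\kappa^2 .
\]
Both profiles are analytic, so Theorem 2 applies. Born--Infeld theory therefore has, locally in time, point particles of finite energy with any charge and any positive spin, neutral ones included. A purely electric charge $e$ has spin $\hbar/2$ when $\kappa=6\pi\hbar/e^2$. We do not claim that these solutions are stationary.

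5. Theorem 2 constructs solutions but does not address the Cauchy problem for general field data. Theorems 3 and 4 do not depend on that problem. The periods for profiles which are neither plain nor axial remain to be computed.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Theorem 2. Equation (\ref{transport}) determines analytic, nowhere vanishing $\sigma_j(t)$, and then (\ref{eom}) determines analytic $\bq_j(t)$. It remains to construct the field. We first work near one worldline and drop the index $j$.

The differential equations in (\ref{field}) say that the two--form
\begin{equation}\label{F}
{\cal F}=\iota_\bX\,d^3x+i\,(\bY\cdot d\bx)\wedge dx^0
\end{equation}
is closed. We use the known polynomial phase space form of the D3--brane equations \cite{brane}, but evolve it {\it away from the worldline}. All properties needed are checked below.

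Let $y^a$, $a=0,1,2$, be analytic local coordinates on $\mathbb R\times S^2$ with $y^0=t$ and $d^3y=dt\wedge d\omega$. A prime denotes the derivative in a further variable $\ell\ge0$. The unknowns are Minkowski vectors $x,\Pi$, with signature $(-,+,+,+)$, and a complex field $Z^a$. Put
\begin{gather*}
\gamma_{ab}=\partial_ax\cdot\partial_bx,\qquad A_a=\gamma_{ab}Z^b,\qquad M_a=\epsilon_{abc}\Re Z^b\Im Z^c,\\
K^{ab}=\Re(\bar Z^aZ^b)+({\rm adj}\,\gamma)^{ab},
\end{gather*}
where $\epsilon_{012}=\epsilon^{012}=1$ and adj is the adjugate matrix. Consider the system
\begin{equation}\label{CK}
x'=\Pi,\qquad \Pi'=\partial_a(K^{ab}\partial_bx),\qquad Z'^a=-i\epsilon^{abc}\partial_bA_c
\end{equation}
with the following data at $\ell=0$:
\begin{gather}\label{data}
x=(t,\bq),\qquad Z=\sigma\,(\partial_t+\bxi),\nonumber\\
\Pi=\frac{|\sigma|}{\lambda}\left(\bv\cdot\bn,\ (1-\bv^2)\bn+(\bv\cdot\bn)\bv\right).
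\end{gather}
Taking $\partial_ax$ as additional unknowns makes the system first order. The Cauchy--Kovalevskaya theorem gives unique local analytic solutions. They patch over $S^2$, because (\ref{CK}) is invariant under volume preserving changes of $y$.

By (\ref{transport}), $\partial_aZ^a=0$ initially, and (\ref{CK}) preserves this. Therefore
\begin{equation}\label{F2}
{\cal F}:=\iota_Z\,d^3y-i\,d\ell\wedge A_a\,dy^a
\end{equation}
is closed.

{\it Constraints.} Define
\[
C=\tfrac12\left(\Pi^2+\bar Z^aA_a+\det\gamma\right),\qquad C_a=\Pi\cdot\partial_ax-M_a .
\]
For the data (\ref{data}) we have $\Pi^2=-\bar Z^aA_a=|\sigma|^2(1-\bv^2)$, while $\det\gamma$, $M_a$ and $\Pi\cdot\partial_ax$ vanish. So $C=C_a=0$ at $\ell=0$. From (\ref{CK}) and $\partial_aZ^a=0$,
\begin{align*}
\Pi'\cdot\partial_ax&=\Re(\bar Z^b\partial_bA_a)-\tfrac12\Re(\bar Z^bZ^c)\,\partial_a\gamma_{bc}+\tfrac12\partial_a\det\gamma,\\
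M_a'&=-\Re\left[\bar Z^b(\partial_aA_b-\partial_bA_a)\right],\\
\Re(\bar A_aZ'^a)&=-\partial_a(\epsilon^{abc}\Re A_b\Im A_c)=-\partial_a(K^{ab}M_b).
\end{align*}
These identities give $C_a'=\partial_aC$ and $C'=\partial_a(K^{ab}C_b)$. By analyticity $C=C_a=0$ identically.

{\it Behaviour at the worldline.} Write $x=(x^0,\bx)$. Then
\[
\bx-\bq(x^0)=\ell\left[\,|\sigma|(1-\bv^2)\lambda^{-1}\,\bn+O(\ell)\right].
\]
So the time, the distance $r$ and the direction of $x$ are analytic functions of $(\ell,t,\bn)$. They reduce to $(t,0,\bn)$ at $\ell=0$, where $\partial r/\partial\ell>0$. They may thus be used as coordinates, and $\cal F$ is smooth in them up to $r=0$. This gives (\ref{asym}) with profile $\sigma$.

At $\ell=0$ the second term of (\ref{F2}) is proportional to $d\ell\wedge dy^0=d\ell\wedge dx^0$, so it vanishes on a slice of constant time. The first term is $\sigma$ times a real form. This gives (\ref{finite}).

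{\it Constitutive relation.} For small $\ell>0$ the frame $(\partial_0x,\partial_1x,\partial_2x,\Pi)$ is positively oriented, $\gamma$ is Lorentzian, and $\bar Z^aA_a<0$. At a given point divide $Z$ and $\Pi$ by $\sqrt{-\det\gamma}$, and multiply $d\ell$ and $d^3y$ by it. Then (\ref{F2}) and the constraints keep their form in an orthonormal frame $E_0,E_1,E_2$ tangent to the level surface of $\ell$.

After a duality rotation $Z^aA_a$ is real and nonpositive. Then $\Re Z$ is timelike and orthogonal to $\Im Z$. We can therefore choose a proper orthochronous Lorentz frame $E_0,\dots,E_3$ in which
\[
Z=\kappa E_0+i\beta E_1,\qquad \Pi=\kappa\beta E_2+\Lambda E_3,\qquad\Lambda>0 ,
\]
with $\kappa,\beta$ real. The tangential part of $\Pi$ follows from $C_a=0$, and $C=0$ gives $\Lambda^2=(1+\kappa^2)(1-\beta^2)$.

In this frame $dy^0=dx^0$, $dy^1=dx^1$, $dy^2=dx^2-\kappa\beta\,dx^3/\Lambda$ and $d\ell=dx^3/\Lambda$. Comparing (\ref{F2}) with (\ref{F}) we find
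\[
\bX=\Big(0,\ \frac{\beta(1+\kappa^2)}{\Lambda},\ \kappa\Big),\qquad
\bY=\Big(0,\ \beta,\ \frac{\kappa(1-\beta^2)}{\Lambda}\Big).
\]
Here $\bP=0$, $h=(1+\kappa^2)/\Lambda$ and $\bY=\bX/h$, which is the last relation in (\ref{field}). By Lorentz and duality invariance it holds in the original frame.

{\it Extension to all of space.} At $t=0$ join the $N$ local fields to the field (\ref{standard}) across small shells around the dyons. Join the result to the Coulomb field of the total charge across a large shell. In each shell the two fields have equal flux, so they differ by a curl whose potential can be cut off.

Away from the dyons these data are smooth. The Born--Infeld equations can be written as a symmetric hyperbolic system \cite{Brenier}, so smooth data have local solutions, unique in domains of dependence. Outside a large ball the Coulomb field is a static solution. Finitely many local solutions cover the compact region between it and small balls around the dyons. By uniqueness, for short times they agree on overlaps with each other, with the Coulomb field and with the analytic fields. Together they form the required curve of states.

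\begin{thebibliography}{99}
\bibitem{CR} D. Chru\'sci\'nski and H. R\"omer, {\it Dynamics of the Born--Infeld dyons}, hep-th/9805042.
\bibitem{BI} M. Born and L. Infeld, Proc. Roy. Soc. A 144 (1934) 425.
\bibitem{IBB} I. Bia{\l}ynicki-Birula, in {\it Quantum Theory of Particles and Fields}, eds. B. Jancewicz and J. Lukierski, World Scientific, 1983, p. 31.
\bibitem{charge} D. Chru\'sci\'nski, Phys. Lett. A 240 (1998) 8; {\it Canonical formalism for the Born--Infeld particle}, hep-th/9803100.
\bibitem{Kiessling} M. K.-H. Kiessling, Phys. Rev. D 100 (2019) 065012, arXiv:1907.11239.
\bibitem{strings} S. Deser, A. Gomberoff, M. Henneaux and C. Teitelboim, hep-th/9712189; G. Barnich and A. Gomberoff, arXiv:0705.0632; K. Lechner, P. Marchetti, A. Sainaghi and D. Sorokin, arXiv:2206.04657.
\bibitem{rings} R. Kerner, A. L. Barbosa and D. V. Gal'tsov, hep-th/0108026; A. A. Chernitskii, hep-th/9911093 and arXiv:0711.2499.
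\bibitem{Vellozo} S. O. Vellozo et al., {\it Standstill electric charge generates magnetostatic field under Born--Infeld electrodynamics}, arXiv:0712.0322.
\bibitem{Brenier} Y. Brenier, Arch. Ration. Mech. Anal. 172 (2004) 65; D. Serre, ibid. 172 (2004) 309.
\bibitem{Souriau} J.-M. Souriau, {\it Structure des syst\`emes dynamiques}, Dunod, 1970; B. Kostant, Lecture Notes in Math. 170 (1970) 87.
\bibitem{Moser} J. Moser, Trans. Amer. Math. Soc. 120 (1965) 286.
\bibitem{Whitney} H. Whitney, Duke Math. J. 10 (1943) 159.
\bibitem{Smale} S. Smale, Proc. Amer. Math. Soc. 10 (1959) 621; J. Li and J. Watts, Transform. Groups 16 (2011) 537.
\bibitem{Fadell} E. Fadell and S. Husseini, {\it Geometry and Topology of Configuration Spaces}, Springer, 2001.
\bibitem{ZS} D. Zwanziger, Phys. Rev. 176 (1968) 1489; J. Schwinger, Science 165 (1969) 757.
\bibitem{brane} E. Bergshoeff and P. K. Townsend, Nucl. Phys. B 531 (1998) 226; Y. Igarashi, K. Itoh and K. Kamimura, hep-th/9806161.
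\end{thebibliography}

\end{document}
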